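# The order of magnitude of the Bialostocki–Erdős–Lefmann function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(m,r,t)$ be the least $N$ such that every $r$-coloring of $\{1,\dots,N\}$ contains $t$ monochromatic $m$-sets, one after another, with nondecreasing diameters. We determine $f(m,r,t)$ up to an absolute constant factor for all $m$, $r$ and $t$. Its order is $mr^2t$ for $r\le t$ and $2^tmr$ for very large $r$, with an infinite sequence of transitions in between, at $r=t,t^4,t^{11},t^{26},\dots$. We also determine the order of the strict and zero-sum versions. For two sets, we show that $f(m,r,2)\sim4(m-1)r$ as $r\to\infty$, and that for prime $m$ the zero-sum and monochromatic functions are equal for every $r$.

## 1. Introduction

Throughout, $m\ge2$ and $r,t\ge1$ are integers and $[N]=\{1,\dots,N\}$. For finite sets of integers, put $\operatorname{diam}B=\max B-\min B$, and write $B<B'$ if $\max B<\min B'$.

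Let $f(m,r,t)$ be the least $N$ such that every $r$-coloring of $[N]$ has monochromatic $m$-sets $B_1<\dots<B_t$, not necessarily of the same color, with
$$\operatorname{diam}B_1\le\dots\le\operatorname{diam}B_t.$$
Define $f^*(m,r,t)$ in the same way with strict inequalities.

In the zero-sum version, the set of colors consists of $\lfloor r/2\rfloor$ disjoint copies of $\mathbb Z_m$, with one extra color if $r$ is odd. An $m$-set is *admissible* if its colors lie in one copy and sum to zero, or if all its points have the extra color. Define $f_{\rm zs}(m,r,t)$ using admissible sets in place of monochromatic ones.

Using only the residues $0$ and $1$ shows that $f\le f_{\rm zs}$. The Erdős–Ginzburg–Ziv theorem [6] says that any $2m-1$ terms of $\mathbb Z_m$ include $m$ with sum zero, so equality holds for $t=1$. The two basic questions are how $f$ grows and whether this equality persists.

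### Previous results

Bialostocki, Erdős and Lefmann [2] introduced the problem. They proved
$$f(m,2,2)=5m-3,\qquad f(m,3,2)=9m-7,\qquad c_1mr\le f(m,r,2)\le c_2mr\log r.$$
Later work established the following.

- Grynkiewicz [8] proved $f(m,4,2)=12m-9$.
- Bernstein, Grynkiewicz and Yerger [1] proved $f(m,2,3)=8m-5+\lfloor(2m-2)/3\rfloor$, with $1$ added when $m\in\{2,5\}$.
- O'Neal and Schroeder [9] proved $f(2,2,t)=5t-4$ for $t\ge2$.
- For two colors, with the diameters allowed to be monotone in either direction, Bialostocki and Wilson [3] gave a lower bound of order $mt$ and an upper bound of order $mt^2$.
- Bollobás, Erdős and Jin [4] proved $4r-\log_2r+1\le f^*(2,r,2)\le4r+1$, and gave further bounds in $r$ and $t$ for $m=2$. We know that paper through the account in [1].
- The equality $f_{\rm zs}(m,r,2)=f(m,r,2)$ is known for $r\le3$ [2] and for $r=4$ [7].

### New results

We use $\ll$, $\gg$ and $\asymp$ for inequalities up to absolute constant factors. For $k\ge0$, put
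$$\Pi_k=\max\Big\{\prod_{i=1}^k(a_i+1):a_i\in\mathbb Z_{\ge0},\ \sum a_i\le t\Big\},$$
$$\beta_k=(rt^{k+1})^{1/(2^{k+1}-1)},\qquad J_k=\Big\lceil\frac t{k+1}\Big\rceil.$$
Thus $\Pi_0=1$, and $\Pi_k=2^t$ for $k\ge t$.

**Theorem 1.** For all $m\ge2$ and $r,t\ge1$,
$$f(m,r,t)\asymp f_{\rm zs}(m,r,t)\asymp mr\inf_{k\ge0}\Pi_k\beta_k$$
and
$$f^*(m,r,t)\asymp r\inf_{k\ge0}(m+J_k)\Pi_k\beta_k.$$

**Corollary 2.** Let $t\ge2$ and $E_k=2^{k+1}-k-2$. The functions $f$ and $f_{\rm zs}$ have the following orders. The implied constants are absolute, except in the fourth row, where they depend on $k$.

| Range | Order |
|---|---|
| $r\le t$ | $mr^2t$ |
| $t\le r\le t^4$ | $mr^{4/3}t^{5/3}$ |
| $t^4\le r\le t^{11}$ | $mr^{8/7}t^{17/7}$ |
| $t^{E_k}\le r\le t^{E_{k+1}}$ | $mrt^k\beta_k$ |
| $r\ge2^{2^t}$ | $2^tmr$ |

For two sets we prove more precise results.

**Theorem 3.** For all $m\ge2$ and $r\ge1$,
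$$(m-1)(4r-13\log_2r-15)<f(m,r,2)\le f_{\rm zs}(m,r,2)\le4(m-1)r+1.$$

**Theorem 4.** If $m$ is prime, then $f_{\rm zs}(m,r,2)=f(m,r,2)$ for every $r$.

We do not decide whether $f_{\rm zs}=f$ holds exactly for composite $m$, or for $t\ge3$.

The lower bound in Theorem 1 comes from coloring by alternate digits of a mixed-radix expansion and then distorting the line by a concave map. The upper bound uses the familiar Erdős–Szekeres labeling by longest chains, on a doubly exponential sequence of scales, together with the argument behind Kraft's inequality. Our use of an addition theorem to control the diameters of zero-sum sets follows the approach of [7].

## 2. Preliminaries

We treat $f_0=f$ and $f_1=f^*$ together. Fix $\varepsilon\in\{0,1\}$ and put $\mu_k=m+\varepsilon J_k$.

A *link* is a pair $x<y$ that are the least and greatest points of a monochromatic $m$-set. Its *length* is $y-x$. A *chain* is a sequence of links $(x_i,y_i)$ with
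$$y_i<x_{i+1},\qquad y_{i+1}-x_{i+1}\ge y_i-x_i+\varepsilon.$$
So $f_\varepsilon$ is the least $N$ that forces a chain of $t$ links.

The *strands* of a finite set of integers are the $m-1$ subsets obtained by listing it in increasing order and grouping its points by rank modulo $m-1$. Any two points in one strand of a monochromatic set form a link.

For a fixed $k$, write
$$K=2^{k+1},\quad J=J_k,\quad\theta=1+\frac1J,\quad\psi(a)=J\theta^{a+1-J},\quad M=J^k\theta^{t+k(1-J)}.$$
We have $2\le\theta^J\le3$. Bernoulli's inequality gives $\psi(a)\ge a+1$ for integers $a\ge0$, with equality at $J-1$ and $J$. Hence $\Pi_k\le M$.

Write $t$ as a sum of $k+1$ parts, each equal to $J-1$ or $J$. At least one part equals $J$. Discard it and add $1$ to each of the others. This gives $b_1,\dots,b_k\in\{J,J+1\}$ with product $M\theta^{-J}$, so
$$\sum_{i=1}^k(b_i-1)=t-J,\qquad M/3\le b_1\cdots b_k\le\Pi_k\le M.\tag{1}$$
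Discarding the smallest part in the definition of $\Pi_{k+1}$ gives
$$\Pi_{k+1}\le2J_k\Pi_k.\tag{2}$$

Finally, for an integer $a\ge0$ and a real $e\ge0$,
$$1+a+e\le\psi(a)\,(1+3e/J)\,\min\{1,\ 6\cdot2^{-a/(2J)}\}.\tag{3}$$
The first bound follows from $\psi(a)\ge\max\{a+1,J/3\}$. The second follows from $\psi(a)\ge(J/3)2^{a/J}$ and
$$1+a+e\le J(1+a/J)(1+e/J)\le2J\,2^{a/(2J)}(1+e/J).$$

## 3. The lower bound

**Proposition 5.** If $\beta_k\ge2^{21}J_k$, then $f_\varepsilon\gg r\mu_k\Pi_k\min\{\beta_k,J_k^2\}$.

*Proof.* **Choice of radices.** Take $b_1,\dots,b_k$ from (1), and put
$$b_0=\min\{\lfloor2^{-21}\beta_k\rfloor,\ \lceil J^2/32\rceil\}.$$
Then $b_0\gg\min\{\beta_k,J^2\}$ and $b_0\ge J/32$. Define $v_0,r_0,\dots,v_k,r_k$ by
$$v_0=b_0,\qquad r_i=\lceil2^{i+7}v_i/J\rceil,\qquad v_{i+1}=v_ir_ib_{i+1}.$$
We have $4\le r_i\le2^{i+8}v_i/J$, and hence $v_{i+1}\le2^{i+9}v_i^2$. By induction, $2^{i+10}v_i\le(2^{10}b_0)^{2^i}$. Using $t\le(k+1)J$ and $(k+1)^{k+1}\le2^{K-1}$, we obtain
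$$r_0\cdots r_k=\frac{v_kr_k}{b_0\cdots b_k}\le\frac{2^{10K}b_0^{K-1}}{J^{k+1}}\le\frac{(2^{21}b_0)^{K-1}}{t^{k+1}}\le r.$$
Now increase $r_k$ to $\lfloor r/(r_0\cdots r_{k-1})\rfloor$. Then
$$r/2\le r_0\cdots r_k\le r,\qquad v_i/r_i\le2^{-i-7}J\quad(0\le i\le k).\tag{4}$$

**The coloring.** Put $n=\prod_{i=0}^kb_ir_i$, $P_i=n/v_i$ and $Q_i=P_i/r_i$. Every integer in $[0,n)$ has a unique expansion
$$\sum_{i=0}^k(\alpha_iP_i+\gamma_iQ_i),\qquad0\le\alpha_i<b_i,\quad0\le\gamma_i<r_i.$$
Call $(\gamma_0,\dots,\gamma_k)$ its *label*. Put
$$\kappa=m-1+\varepsilon\lfloor J/16\rfloor,\qquad\varphi(\xi)=\kappa\Big(\xi-\frac{\xi^2}{4n}\Big)\quad(0\le\xi\le n).$$
Color each integer $x\in[0,3\kappa n/4)$ by the label of $\lfloor\varphi^{-1}(x)\rfloor$. This uses at most $r$ colors. By (1) and (4), $\kappa n\gg r\mu_k\Pi_kb_0$. It remains to show that every chain has fewer than $t$ links.

**Types of links.** For a link $(x,y)$, put
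$$\xi=\varphi^{-1}(x),\qquad\eta=\varphi^{-1}(y),\qquad\delta=\eta-\xi,\qquad\sigma=\frac{\xi+\eta}{4n}.$$
The length of the link is $\kappa\delta(1-\sigma)$.

If $\lfloor\xi\rfloor=\lfloor\eta\rfloor$, this length lies in $[m-1,\kappa)$. There are no such links when $\varepsilon=0$. When $\varepsilon=1$, a chain contains at most $J/16$ of them.

Otherwise, let $i$ be the least index at which the $\alpha$-digits of $\lfloor\xi\rfloor$ and $\lfloor\eta\rfloor$ differ, and let $j\in[1,b_i-1]$ be the difference. Call $(i,j)$ the *type* of the link. Since the labels agree,
$$|\delta-jP_i|<Q_i,\qquad\text{and so}\qquad\delta>jP_i/2.\tag{5}$$

There are $t-J$ types with $i\ge1$. Suppose a chain uses $s\ge1$ types with $i=0$. Then $b_0\ge2$, which forces $b_0\le J^2/16$. The values of $\delta$ along the chain sum to at most $n=b_0P_0$. Hence (5) gives $s^2/4\le b_0$, so $s\le J/2$.

**Repetitions of a type.** Suppose a chain has $\nu\ge2$ links of type $(i,j)$. Let $\delta,\sigma$ belong to the first and $\delta',\sigma'$ to the last. These links occupy disjoint intervals, so (5) gives
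$$\sigma'-\sigma\ge(\nu-1)\frac{jP_i}{4n}.$$
Their lengths are nondecreasing, so
$$\delta(\sigma'-\sigma)\le(\delta'-\delta)(1-\sigma')\le2Q_i.$$
It follows that
$$\nu-1\le\frac{16nQ_i}{j^2P_i^2}=\frac{16v_i}{j^2r_i}.$$
By (4), the sum of these bounds over all types is at most $27J/64$. The number of links in the chain is therefore at most
$$\frac J{16}+(t-J)+\frac J2+\frac{27J}{64}<t.\qquad\square$$

We deduce that
$$f_\varepsilon\gg r\inf_k\mu_k\Pi_k\beta_k.\tag{6}$$
If $r<2^{21}$, compare the term $k=0$ with the trivial bound $f_\varepsilon\ge mt+\varepsilon\binom t2$.

Otherwise, take the largest $k$ with $\beta_k\ge2^{21}J_k$. It exists because $k=0$ qualifies and $\beta_k\to1$. By maximality and (2),
$$\mu_{k+1}\Pi_{k+1}\beta_{k+1}\ll\mu_k\Pi_kJ_k^2.$$
So the infimum is $\ll\mu_k\Pi_k\min\{\beta_k,J_k^2\}$, and Proposition 5 gives (6).

## 4. The upper bound

For the zero-sum application we allow some points to be uncolored.

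**Proposition 6.** Suppose that at least half the points of $[N]$ are colored, using $r$ colors, and that there is no chain of $t$ links. Then $N\ll r\mu_k\Pi_k\beta_k$ for every $k\ge0$.

The proof organizes each color class into trees of clusters. Up to error terms, a cluster that splits into $a+1$ parts adds $a$ links to the longest chain. This accounts for the factor $\Pi_k$.

*Proof.* Write $\mu=\mu_k$. We may assume $N\ge\mu$.

For an integer $x$ and a real $\lambda\ge0$, let $h(x,\lambda)$ be the largest number of links in a chain that lies in $[1,x-1]$ and has all lengths at most $\lambda$. The function $h$ is nondecreasing in both variables, and $0\le h<t$. Appending a link to a chain shows that
$$h(b,d)\ge h(a,d-\varepsilon)+1\quad\text{if }[a,b)\text{ contains a link of length }d.\tag{7}$$

**Step 1: scales.** Put
$$U=\lceil(Nt/\mu)^{1/K}\rceil,\qquad L_i=\frac N{4^{i+2}U^{2^i}}\quad(0\le i\le k).$$
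For $1\le i\le k$, the ratio $q_i=L_{i-1}/L_i$ is an integer. Moreover,
$$q_iL_{i-1}=4^{-i}N,\qquad tL_k^2\le\mu N.\tag{8}$$
Define
$$a_0(x)=t-h(x,L_0),\qquad a_{k+1}(x)=h(x,L_k),$$
$$a_i(x)=h(x,L_{i-1})-h(x,L_i)\quad(1\le i\le k).$$
These are nonnegative integers with sum $t$. Put
$$G(x)=\max_{0\le i\le k}\frac{t-h(x,L_i)}{(i+1)J}>0.$$

Since $\sum_{D\ge1}1/(D(D+1))=1$, there is an integer $D\ge1$ such that the set $S$ of colored points with $D-1<G(x)\le D$ satisfies
$$|S|\ge N/(4D^2).$$
As $t-h(x,L_i)=a_0(x)+\dots+a_i(x)$, every $x\in S$ satisfies
$$\max_{0\le i\le k}a_i(x)>(D-1)J.\tag{9}$$

**Step 2: error terms.** Let $p=\min S$. For $x\in S$ and $0\le i\le k$, put
$$x_i^-=\max\{p,\ x-\lfloor L_i\rfloor\},\qquad x_i^+=x+2\lfloor L_i\rfloor,$$
$$\nabla_i(x,\lambda)=h(x_i^+,\lambda)-h(x_i^-,\lambda).$$
Expand $\nabla_i(x,\lambda)$ into increments $h(y+1,\lambda)-h(y,\lambda)$. Each increment has $y\ge p$ and occurs for at most $3L_i$ values of $x$. Hence
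$$\sum_{x\in S}\nabla_i(x,\lambda)\le3L_i\,(t-h(p,\lambda)).\tag{10}$$
Define
$$e_i(x)=\sum_{j=1}^{q_i}\nabla_{i-1}(x,jL_i)\quad(1\le i\le k),\qquad e_{k+1}(x)=\sum_{1\le d\le L_k}\nabla_k(x,d).$$
For $\lambda\ge L_i$ we have $t-h(p,\lambda)\le(i+1)JD$. So (8) and (10) give
$$\sum_{x\in S}e_i(x)\le3(i+1)4^{-i}JDN\quad(1\le i\le k),\qquad\sum_{x\in S}e_{k+1}(x)\le3\mu N.$$
Consequently
$$\sum_{x\in S}\Big(\frac{e_{k+1}(x)}\mu+\sum_{i=1}^k\frac{2^ie_i(x)}J\Big)\le12DN\le48D^3|S|.$$
Put $\Lambda=96D^3$. By Markov's inequality, at least $N/(8D^2)$ points $x\in S$ satisfy
$$e_{k+1}(x)\le\Lambda\mu,\qquad e_i(x)\le2^{-i}\Lambda J\quad(1\le i\le k).\tag{11}$$

**Step 3: cells.** Split the points of each color in $S$ into strands. Cut each strand into at most $16U$ nonempty sets of diameter at most $L_0$. These are the cells of level $0$, and there are at most $16U(m-1)r$ of them.

For $1\le i\le k$, split each cell $X$ of level $i-1$ according to which of the intervals
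$$[0,L_i],\ (L_i,2L_i],\ \dots,\ ((q_i-1)L_i,q_iL_i]$$
contains $y-\min X$, for $y\in X$. The nonempty parts are the *children* of $X$. They are the cells of level $i$, and have diameter at most $L_i$.

Fix $x\in X$ and write $x^\pm=x_{i-1}^\pm$. If the $j$th part is nonempty and $j\ge2$, then $[x^-,x^+)$ contains a link with length in $((j-1)L_i,jL_i]$. Since lengths are integers, (7) gives
$$h(x^+,jL_i)-h(x^-,(j-1)L_i)\ge1.$$
These differences are nonnegative for all $j$. Their sum over $2\le j\le q_i$ is
$$e_i(x)+h(x^-,L_{i-1})-h(x^+,L_i)\le e_i(x)+a_i(x).$$
So $X$ has at most $1+a_i(x)+e_i(x)$ children.

Now let $X$ be a cell of level $k$, and let $x\in X$. The interval $[\min X,\max X]$ contains at least $(|X|-1)(m-1)+1$ points of the color of $X$. It therefore contains at least $(|X|-2)(m-1)$ links starting at $\min X$. These have distinct lengths, so (7) gives
$$(|X|-2)(m-1)\le\sum_{1\le d\le L_k}\big(h(x_k^+,d)-h(x_k^-,d-\varepsilon)\big)\le e_{k+1}(x)+\varepsilon a_{k+1}(x).$$

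Define
$$w(x)=\big(2m+\varepsilon a_{k+1}(x)+e_{k+1}(x)\big)\prod_{i=1}^k\big(1+a_i(x)+e_i(x)\big).$$
Start at a cell of level $0$, pass repeatedly to a uniformly random child, and finally choose a uniformly random point. Each point $x$ of the starting cell is chosen with probability at least $(m-1)/w(x)$. Summing over the starting cells gives
$$\sum_{x\in S}\frac1{w(x)}\le16Ur.\tag{12}$$

**Step 4: the weights.** Let $x\in S$ satisfy (11), and drop $x$ from the notation. We have
$$\prod_{i=1}^k\psi(a_i)=M\theta^{-a_0}\theta^{-a_{k+1}}.$$
Since $a\theta^{-a}\le J$ for integers $a\ge0$,
$$(2m+\varepsilon a_{k+1}+e_{k+1})\,\theta^{-a_{k+1}}\le(2+\Lambda)\mu.$$

Apply (3) to each factor $1+a_i+e_i$ of $w$. The large part supplied by (9) contributes a factor of at most $6\cdot2^{-(D-1)/2}$. If its index is $0$, this comes from $\theta^{-a_0}\le2^{-a_0/J}$. Otherwise it comes from the minimum in (3). Using (1), we obtain
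$$w\le18\,\mu\Pi_k\,2^{-(D-1)/2}(2+\Lambda)\prod_{i\ge1}(1+3\Lambda2^{-i}).$$
The infinite product is $\exp(O(\log^2(2D)))$, so $w\ll\mu\Pi_k/D^2$. This holds for at least $N/(8D^2)$ points, and (12) yields
$$N\ll r\mu\Pi_kU.$$

Finally, put $T=Nt/\mu\ge1$. Then $U\le2T^{1/K}$, so $T^{1-1/K}\ll rt\Pi_k$. Since $\Pi_k\le(2t)^k$, it follows that
$$U\ll(rt\Pi_k)^{1/(K-1)}\ll\beta_k.\qquad\square$$

Proposition 6 and (6) prove Theorem 1 for $f$ and $f^*$.

## 5. Zero-sum sets

For $m=2$, admissible sets are exactly monochromatic sets. So assume $m\ge3$.

Given $z_1,\dots,z_n\in\mathbb Z_m$, call $x<y$ *joined* if they are the least and greatest indices of an $m$-term zero-sum subsequence.

We use the following case of the DeVos–Goddyn–Mohar theorem [5]. Take a sequence of at least $\ell\ge1$ terms in a finite abelian group. Let $\Sigma$ be the set of sums of its $\ell$-term subsequences, and let $H$ be the stabilizer of $\Sigma$. If $n_Q$ denotes the number of terms in the $H$-coset $Q$, then
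$$|\Sigma|\ge|H|\Big(1-\ell+\sum_Q\min\{\ell,n_Q\}\Big).$$

**Lemma 7.** Suppose $y-x\ge2m-2$ and $x,y$ are not joined. Then the terms $z_{x+1},\dots,z_{y-1}$ satisfy one of the following.

**(I)** They take exactly two values, each at least $m-1$ times.

**(II)** All but at most $m/|Q|-2$ of them lie in a coset $Q$ of a proper subgroup, and $z_x,z_y$ are not both in $Q$.

*Proof.* Apply the theorem to these terms with $\ell=m-2$, and put $q=m/|H|$. Since $-z_x-z_y\notin\Sigma$, the subgroup $H$ is proper and $|\Sigma|\le m-|H|$. Hence
$$\sum_Q\min\{\ell,n_Q\}\le\ell+q-2\le2\ell.$$
There are at least $2\ell+1$ terms, so some coset $Q=a+H$ contains more than $\ell$ of them.

If a second coset does too, then $q=m$ and no third coset occurs. This is (I). Otherwise at most $q-2$ terms lie outside $Q$. Also $\Sigma\supseteq\ell a+H=-2a+H$, so $z_x,z_y$ are not both in $Q$. This is (II). $\square$

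**Lemma 8.** At least half the points of $[n]$ can be colored with six colors so that any two points of the same color at distance greater than $12m$ are joined.

*Proof.* Put $W=12m$. Call $x\le n-W$ *right-exceptional* if some coset $Q_x$ avoids $z_x$ and contains all but at most $m/|Q_x|-2$ of $z_{x+1},\dots,z_{x+W}$. Define *left-exceptional* symmetrically.

We claim that any $W$ consecutive indices include at most $3m$ right-exceptional points. Scan these points from left to right, selecting $x$ if $z_x$ lies in the cosets of all previously selected points. Let $Q_1,\dots,Q_s$ be the cosets of the selected points.

Each unselected point has its value outside an earlier $Q_i$. So the total number of points is at most $\sum_im/|Q_i|$.

For $i<s$, the intersection $Q_1\cap\dots\cap Q_i$ contains the value of the next selected point, whereas $Q_{i+1}$ does not. These intersections are thus strictly decreasing cosets, which gives $|Q_i|\ge2^{s-1-i}$ for $i<s$. Hence $\sum_im/|Q_i|\le3m$, as claimed.

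It follows that at most $3mn/W=n/4$ points are right-exceptional, and likewise on the left. Leave all exceptional points uncolored.

Partition $[n]$ greedily from the left into maximal intervals on which $z$ takes at most two values. Color each remaining point by the index of its interval modulo $3$, together with which of that interval's values it has.

Suppose $x,y$ have the same color and $y-x>W$, but they are not joined. Alternative (II) would make one of them exceptional, so (I) holds. If they lie in different intervals, then two consecutive intervals lie strictly between them. These carry at least three values, contradicting (I). If they lie in the same interval, then $z_x=z_y$, and this value occurs at least $m-1$ times between them. So they are joined, a contradiction. $\square$

*Completion of the proof of Theorem 1.* Take a coloring of $[N]$ showing that $f_{\rm zs}(m,r,t)>N$. Apply Lemma 8 to the sequence of terms from each copy of $\mathbb Z_m$, and keep the extra color if there is one.

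At least half of $[N]$ is now colored with at most $3r$ colors. Every monochromatic $(12m+2)$-set has the same endpoints as some admissible $m$-set. So Proposition 6 applies with $\varepsilon=0$ and parameters $(12m+2,3r,t)$. It gives $N\ll mr\Pi_k\beta_k$ for every $k$. The lower bound follows from $f\le f_{\rm zs}$. $\square$

*Proof of Corollary 2.* With $\rho=\log_tr$, we have
$$\log_t\beta_j=1+\frac{\rho-E_j}{2^{j+1}-1}=2+\frac{\rho-E_{j+1}}{2^{j+1}-1}.$$
So $t^j\beta_j-t^{j+1}\beta_{j+1}$ has the sign of $\rho-E_{j+1}$. If $E_k\le\rho\le E_{k+1}$, then $t^j\beta_j$ is least at $j=k$, where it is at most $t^{k+2}$.

For $j\le k+2$, the number $\Pi_j$ is within a factor depending only on $k$ of $t^j$. For $j>k+2$, we have $\Pi_j\beta_j\ge\Pi_{k+2}$. This proves the first four rows.

Suppose $r\ge2^{2^t}$. For $k<t$, we have $\Pi_k\ge2^k$ and $\beta_k\ge2^{2^{t-k-1}}\ge2^{t-k}$. For $k\ge t$, we have $\Pi_k=2^t$. Since $\beta_k\ge1$ and $\beta_k\to1$, the infimum equals $2^t$. $\square$

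## 6. Proof of Theorem 3

**Upper bound.** For $f$ alone, this bound also follows from [4] by splitting the colors into strands. We give a direct argument that applies to $f_{\rm zs}$.

Call a set *free* if it contains no admissible set. By the Erdős–Ginzburg–Ziv theorem, a free set has at most $r(m-1)$ points. Suppose $[N]$ has no admissible sets $B_1<B_2$ with $\operatorname{diam}B_1\le\operatorname{diam}B_2$.

Put $x_0=1$ and $c_{-1}=1$. Let $I_i$ be the longest free subinterval of $[N]$ starting at $x_i$, and put
$$c_i=|I_i|,\qquad x_{i+1}=x_i+c_i+c_{i-1}.$$
Stop at the first $s$ with $x_{s+1}>N$.

For $i<s$, the interval $I_i\cup\{x_i+c_i\}$ contains an admissible set of diameter at most $c_i$, lying before $I_{i+1}$. So every admissible set starting in $I_{i+1}$ has diameter less than $c_i$, and ends before $x_{i+2}$. Hence $I_1\cup\dots\cup I_s$ is free, and
$$N\le\sum_{i=0}^s(c_i+c_{i-1})\le2c_0+2(c_1+\dots+c_s)\le4r(m-1).$$

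**Lower bound.** Put $a_0=r$ and $a_{i+1}=\lfloor a_i/2\rfloor-2$. Let $s$ be the last index with $a_s\ge1$. Then $s\le\log_2r$ and $\sum_{i=1}^s(a_i+2)\le r$.

For $1\le i\le s$, choose a word $A_i$ of $a_i$ letters and two further letters $p_i,q_i$, with all the chosen letters distinct. Put
$$V_i=A_i\,p_iq_i\,A_i\,A_i.$$
Let $V_0$ list all $r$ letters in order of first appearance in $V_1\cdots V_s$, with unused letters last. Let $V=V_0V_1\cdots V_s$.

By induction, $a_i\ge(r+5)2^{-i}-5$. Taking $i=s+1$ gives $(r+5)2^{-s}\le10$. Therefore
$$|V|=r+\sum_{i=1}^s(3a_i+2)\ge4r-15-13s.$$

A pair of equal letters starting in $V_0$ has distance at least $a_0$. A pair within $V_i$ has distance $a_i+2$, $a_i$ or $2a_i+2$, according to which copies of $A_i$ it uses. Also $2a_{i+1}+2\le a_i-2$. So any two pairs of equal letters at positions $x<y\le x'<y'$ satisfy
$$y'-x'\le y-x-2.$$

Replace every letter of $V$ by a block of $m-1$ copies. Each monochromatic $m$-set meets at least two blocks. If $B_1<B_2$ are two such sets, their first and last blocks give positions $x<y\le x'<y'$ as above. Then
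$$\operatorname{diam}B_2<(y'-x'+1)(m-1)\le(y-x-1)(m-1)<\operatorname{diam}B_1.$$
Thus $f(m,r,2)>(m-1)|V|$. $\square$

## 7. Proof of Theorem 4

The case $m=2$ is immediate. For odd primes we replace each copy of $\mathbb Z_m$ by two colors.

**Lemma 9.** Let $m$ be an odd prime and let $z_1,\dots,z_n\in\mathbb Z_m$. There is a 2-coloring of $[n]$ such that, for every monochromatic $m$-set with least point $x$ and greatest point $y$:

**(a)** the interval $[x,y]$ contains a zero-sum $m$-set;

**(b)** some zero-sum $m$-set has least point $x$ and greatest point at least $y$.

To deduce Theorem 4, apply the lemma to each copy of $\mathbb Z_m$, obtaining an $r$-coloring. Suppose it has monochromatic $m$-sets $B_1<B_2$ with $\operatorname{diam}B_1\le\operatorname{diam}B_2$. Replace $B_1$ using (a) and $B_2$ using (b), leaving sets of the extra color unchanged. The resulting admissible sets satisfy the same two inequalities. Hence $f_{\rm zs}(m,r,2)\le f(m,r,2)$.

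*Proof of Lemma 9.* We use induction on $n$. If $n\le2m-2$, use each color at most $m-1$ times. So let $n\ge2m-1$.

Call an interval *free* if it contains no zero-sum $m$-set, and let $[1,u]$ be the longest free initial interval. By the Erdős–Ginzburg–Ziv theorem, $u\le2m-2$.

If $1$ and $n$ are joined, color $[2,n]$ by induction. Give $1$ a color used at most $m-2$ times on $[2,u]$. Then (a) and (b) also hold for sets starting at $1$.

Otherwise, apply Lemma 7 to the pair $1,n$. We may translate the $z_i$ or multiply them by a nonzero constant, since this preserves zero-sum $m$-sets. In each case below we specify one color class $A$, and $B$ denotes its complement. Sets on which $z$ is constant satisfy (a) and (b) automatically.

**Case I: the interior terms are zeros and ones, each occurring at least $m-1$ times.**

Since $1,n$ are not joined, $z_1+z_n=1$. If $z_1\in\{0,1\}$, color by value. Otherwise $z_1=j+1$ and $z_n=-j$ with $1\le j\le m-2$. The following are then zero-sum $m$-sets:

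- the point $1$ with any $j$ zeros and $m-1-j$ ones;
- the point $n$ with any $j$ ones and $m-1-j$ zeros.

In particular, $1$ and $n-1$ are joined.

Let $v$ be the largest index such that $[v,n-1]$ contains at least $j$ ones and at least $m-1-j$ zeros. Every point of $[2,v]$ is joined to $n$. Replacing $z$ by $1-z$ and $j$ by $m-1-j$ if necessary, we may assume $z_v=1$. Then exactly $j-1$ ones lie beyond $v$.

Suppose first that $[2,u]$ has fewer than $j$ zeros. Let $A$ consist of the point $1$ and the zeros. An $m$-subset of $A$ starting at $1$ ends in $(u,n-1]$, and an $m$-subset of $B$ ending at $n$ starts in $[2,v]$. So (a) and (b) hold.

Otherwise $[2,u]$ has at most $m-2-j$ ones. Some strand $Y$ of the set of ones therefore lies in $(u,v]$, and it is nonempty. Let $Z$ be a strand of the set of zeros. Let $Z'$ consist of the points of $Z$ up to $v$, together with its first point beyond $v$, if there is one. Put
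$$A=\{1\}\cup Y\cup(\{\text{zeros}\}\setminus Z').$$

Call a set *sparse* if it meets each free interval at most once. All strands of zeros or of ones are sparse. So is $\{1\}\cup Y\cup(Z\setminus Z')$, since $\min Y>u$ and any interval meeting both $Y$ and $Z\setminus Z'$ contains two points of $Z$.

Thus each of $A$ and $B\setminus\{n\}$ is a union of $m-1$ sparse sets. This proves (a) for sets not containing $n$.

The class $B$ has at most $j+1\le m-1$ points beyond $v$. So each of its $m$-subsets starts at a point joined to $n$, which gives (b) for $B$ and the rest of (a).

An $m$-subset of $A$ starts at $1$, or starts in $[2,v]$, or consists of zeros. In each case (b) holds.

**Case II: at most $m-2$ interior terms are nonzero.**

There are at least $m-1$ zeros. Denote their positions by $w_1<w_2<\cdots$.

If there are fewer than $m$ nonzero terms in all, let $A$ be the set of zeros. We may therefore assume that $z_1,z_n\ne0$ and that exactly $m-2$ interior terms are nonzero. Let $\Sigma$ be the set of subset sums of these $m-2$ terms, including the empty sum. Padding with zeros shows that $-z_1-z_n\notin\Sigma$.

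Adding $\{0,c\}$, with $c\ne0$, enlarges every nonempty proper subset of $\mathbb Z_m$. Two nonzero terms that are neither equal nor opposite have four subset sums, and would therefore force $\Sigma=\mathbb Z_m$. So after scaling, $p$ of the terms equal $1$ and $q$ equal $-1$, where $p+q=m-2$. Thus
$$\Sigma=\{-q,\dots,p\},\qquad z_1+z_n=q+1,\qquad-z_1,-z_n\in\Sigma.$$
In particular, some zero-sum $m$-set contains the point $1$ and the last zero. This gives (b) for sets starting at $1$ in each of the following subcases.

*(i) The interval $[1,w_{m-1}]$ is not free.* Let $A$ consist of the point $1$ and the zeros. Then $|B|=m-1$, and (a) and (b) hold.

*(ii) The points $2$ and $n$ are joined.* Let $A$ consist of the point $1$ and all zeros except $w_1$. An $m$-subset of $A$ spans at least $m$ zeros. The class $B$ has exactly $m$ points, with endpoints $2$ and $n$. So (a) and (b) hold.

*(iii) Neither (i) nor (ii) applies.* Since $[1,w_{m-1}]$ is free, its nonzero interior terms have the same sign. Changing signs, we may assume they equal $1$.

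If $z_2=0$, then $2$ and $n$ are joined, because $-z_n\in\Sigma$. So $z_2=1$. As $2$ and $n$ are not joined, $-z_n\notin\{1-q,\dots,p\}$. Hence $z_n=q$, which gives $q\ge1$ and $z_1=1$.

At most $p+1\le m-2$ nonzero terms precede $w_{m-1}$. So there is a least $s\ge1$ such that $[1,s]$ has equally many zero and nonzero terms, and $s<w_{m-1}$. Let $A$ consist of the nonzero points in $[1,s]$ and the zeros beyond $s$.

The class $B$ has exactly $m$ points, with endpoints $w_1$ and $n$. These are joined: take $n$, the $q$ interior terms equal to $-1$, and the first $m-1-q$ zeros.

Finally, consider an $m$-subset of $A$ with endpoints $x\le s$ and $y$. Then $y>s$. By the minimality of $s$, the interval $[x,s]$ has at least as many zeros as nonzero terms. So $[x,y]$ contains at least $m$ zeros, which proves (a). For (b), take $x$, an interior term equal to $-1$, and $m-2$ zeros from $[x,y]$ including $y$. $\square$
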